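# Tori without contractible geodesic nets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the Riemannian tori of any dimension that have no contractible stationary geodesic nets. They are exactly the tori with a certain flag of totally geodesic foliations; in particular, they are foliated by geodesics.

## 1. Introduction

**1.1. Theorem.** *A Riemannian torus $(\mathbb T^n,g)$ has no contractible geodesic nets if and only if its universal cover admits a $\mathbb Z^n$-invariant geodesic flag. In this case the torus is foliated by geodesics with globally minimizing lifts.*

A *geodesic net*, or simply a *net*, is a finite connected graph made of nonconstant geodesic arcs with positive integer multiplicities. At each vertex, the outgoing unit vectors, counted with multiplicity, must add up to zero. The arcs may cross; these are the closed multinets of [14]. Allowing positive real multiplicities gives *weighted nets*. A net is *contractible* if it lifts to the universal cover.

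All metrics are smooth. Foliations have smooth complete leaves and continuous tangent distributions. A *slicing* is a totally geodesic foliation of positive dimension and codimension such that

- either its codimension is one,
- or its normal bundle has a global frame of commuting Killing fields.

A *geodesic flag* on $X$ is a nested sequence of totally geodesic foliations $\mathcal F_1\subset\dots\subset\mathcal F_k$, where $\mathcal F_1$ is one-dimensional, $\mathcal F_k$ has the single leaf $X$, and $\mathcal F_i$ is a slicing of each leaf of $\mathcal F_{i+1}$. The basic examples are
$$dx_1^2+f_2(x_1,x_2)\,dx_2^2+\dots+f_n(x_1,\dots,x_n)\,dx_n^2
\quad\text{and}\quad
dz^2+\textstyle\sum g_{ij}(z)\,dx_i\,dx_j .$$

For $n=2$, a geodesic flag is a geodesic foliation. The theorem then gives a new proof of the result of Anton Petrunin [15] that a 2-torus without contractible closed geodesics is foliated by geodesics. That question arose from a remark of Mikhael Gromov [8, 7.9]. In higher dimensions, contractible closed geodesics can coexist with a geodesic foliation, as products with a circle show. The theorem restores an equivalence, and for $n\ge 3$ it becomes a rigidity statement. We discuss this in the last section.

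The proof is an induction based on the following dichotomy. Call a complete contractible Riemannian $n$-manifold *periodic* if it comes with a free, proper, cocompact, isometric action of $\mathbb Z^n$.

**1.2. Theorem.** *Let $X$ be a periodic manifold of dimension $n\ge2$.*

*(a) If $X$ has no $\mathbb Z^n$-invariant slicing, then the vectors tangent to nets in $X$ are dense in the unit tangent bundle.*

*(b) If $X$ has a $\mathbb Z^n$-invariant slicing, then every weighted net in $X$ lies in one leaf.*

Yevgeny Liokumovich and Bruno Staffa [11] proved that nets are dense in a generic closed manifold, but their nets need not be contractible. For nets in noncompact manifolds under other assumptions, see [2].

Part (b) extends an argument of Colin de Verdière [8, 7.9].

*Proof of (b).* We use the product decomposition $X=L\times\mathbb R^m$ with leaves $L\times\{t\}$; see 2.4.

In codimension one, take a point of the net where $t$ is maximal, and regard it as a vertex. No arc goes up from it, so by the balancing condition all its arcs are tangent to the leaf. They stay in the leaf, and we can repeat the argument at their other ends.

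In the second case, the Killing fields are $\partial_{t_i}$. The field $Y=\sum t_i\,\partial_{t_i}$ satisfies $\langle\nabla_vY,v\rangle=|v^\perp|^2$, where $v^\perp$ is the part of $v$ normal to the leaves. The first variation of the net along $Y$ vanishes, so its arcs are tangent to the leaves. ∎

For (a), we start from the duality between stresses and expanding motions, familiar from tensegrity theory [16]. If a segment lies in no weighted net, we obtain a translation-invariant total order on forces. This step adapts a classical argument for extending orders on metabelian groups [10]; a related positivity problem was studied in [6].

Recurrence of the geodesic flow turns the order into a totally geodesic field of hyperplanes. Shing-Tung Yau [17] used recurrence in a similar way to rule out convex functions, and [3] did so for monotone fields. The regularity question that arises is akin to the one in [9]. The remaining tasks are to integrate the hyperplanes and to make the multiplicities integers.

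## 2. Preliminaries

Unless stated otherwise, $X$ is a periodic manifold of dimension $n\ge2$. We write $|xy|$ for the distance between $x$ and $y$.

**Translations.** An isometry with bounded displacement will be called a *translation*. Translations form a normal subgroup $T$ of the isometry group. It contains every abelian group that acts isometrically and cocompactly.

Any complete contractible $n$-manifold with such an abelian action is periodic. Indeed, the closure of the group is a compactly generated abelian Lie group, so it has a discrete cocompact subgroup $\mathbb Z^d$. The quotient by this subgroup is a closed manifold homotopy equivalent to $\mathbb T^d$; hence $d=n$.

**2.1. Lemma.** *The group $T$ can be identified with a closed subgroup of $\mathbb R^n$ containing $\mathbb Z^n$, so that*
$$a(\tau x)=a(x)+\tau\qquad(\tau\in T)$$
*for a smooth proper map $a\colon X\to\mathbb R^n$ of degree $\pm1$. In particular, $T$ acts freely.*

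*Proof.* Let $a$ be the lift of the harmonic Albanese map $X/\mathbb Z^n\to\mathbb R^n/\mathbb Z^n$, which is a homotopy equivalence. Bounded harmonic functions on an abelian cover of a closed manifold are constant [12]. Therefore $a\circ\tau-a$ is constant for each $\tau\in T$, and we get a homomorphism $T\to\mathbb R^n$. It is proper since $a$ is a quasi-isometry.

An element of the kernel preserves orientation, since $\deg a\ne0$. If it fixes a regular point of $a$, it is the identity. So the kernel acts freely on a regular fiber, preserving the local degrees, and its order divides $\deg a=\pm1$. ∎

The identity component of $T$ is a linear subspace $V\subset\mathbb R^n$. We regard its elements as commuting $T$-invariant Killing fields; the nonzero ones have no zeros.

The isometry group acts on $T$ by conjugation, and hence linearly on $\mathbb R^n$. This action preserves the maximal displacement, so it is bounded and preserves a scalar product. Differentiating, we find that every Killing field $K$ satisfies
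$$K-\tau_*K=A_K\tau\in V\qquad(\tau\in T)\tag{1}$$
for a skew-symmetric operator $A_K$. In particular,
$$(1-\tau_*)^2K=0.\tag{2}$$
If $A_K=0$, then the flow of $K$ commutes with $T$, so $K\in V$.

**Forces.** Fix $r>0$ below the injectivity radius of $X/\mathbb Z^n$, and so small that spheres of radius at most $r$ have positive definite second fundamental form.

A *force* on a set $D\subset X$ is a finite formal sum $f=\sum v_i$ of tangent vectors at points of $D$. Linear functionals on forces are the same as arbitrary vector fields $Y$ on $D$; the pairing is $f(Y)=\sum\langle v_i,Y\rangle$. A force is *balanced* if it vanishes on all Killing fields.

For $x,y\in D$ with $0<|xy|<r$, the *edge* $[xy]$ is the gradient of the distance function at $(x,y)$. Thus it is the final unit velocity of the short geodesic from $x$ to $y$ minus the initial one. Edges are balanced forces. A *stress* is a linear relation $\sum w_e\,e=0$ between edges. A nonzero stress with all $w_e\ge0$ is a union of weighted nets.

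A finite set $Q$ *surrounds* $x$ if the directions from $x$ to the points $q\in Q$ with $0<|xq|<r$ positively span the tangent space. This is an open condition. If $D$ is dense, then every compact set is surrounded by some finite $Q\subset D$. Any vector $v$ at a point $x$ of this compact set can be written as
$$v=\textstyle\sum_q c_q\,[xq]+(\text{a force on }Q),\qquad 0\le c_q\le \mathrm{const}\cdot|v|.\tag{3}$$

Suppose a field on a dense subset of an open set vanishes on all edges. Near each point it is determined smoothly by its values at $n$ fixed points, so it is the restriction of a Killing field on that open set. Consequently, the edges of a dense set $D\subset X$ span all balanced forces on $D$.

A field $Y$ is *monotone* if $e(Y)\ge0$ for all edges $e$. By (3), a monotone field on a dense set is locally bounded.

**2.2. Lemma.** *Let $Y$ be a Borel monotone field on $X$, and let $S$ be the symmetric part of its distributional derivative $\nabla Y$. Then $S$ is a measure with values in nonnegative forms. If $S=0$, then $Y$ is a Killing field.*

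*Proof.* The function $\langle Y,v\rangle$ does not decrease along the geodesic flow, and its derivative is $S(v,v)$. If $S=0$, then by elliptic regularity $Y$ agrees almost everywhere with a Killing field $K$. The field $Y-K$ is monotone and vanishes on a dense set. Hence at every point $\langle Y-K,v\rangle\le0$ for a dense set of directions $v$, and $Y=K$. ∎

**Upright fields.** For the rest of this section we assume only that $X$ is complete, simply connected, and of bounded geometry.

A uniformly continuous unit field $\nu$ is *upright* if the sign ($+$, $0$, or $-$) of $\langle\nu,\gamma'\rangle$ is constant along each geodesic $\gamma$. Accordingly, $\gamma$ is *ascending*, *horizontal*, or *descending*. A uniformly continuous unit normal to a slicing of codimension one is upright.

**2.3. Lemma.** *An upright field is Lipschitz, and its flow $\psi^t$ preserves volume.*

*Proof.* Fix a small $\varepsilon>0$. Choose $s>0$ so that, in normal coordinates on the $3s$-ball around any point $x$, the field $\nu$ is $\varepsilon$-close to $e=\nu(x)$ and the map $(z,w)\mapsto\exp_zw$ is $\varepsilon$-close to $z+w$ in $C^1$. The function $h_y(z)=\langle\nu(y),\exp_y^{-1}z\rangle$ has gradient $e+O(\varepsilon)$. Since $\nu$ is upright, $h_y(z)$ and $-h_z(y)$ have the same sign.

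Let $x'$ be at a small distance $\delta$ from $x$, and let $u\perp e$ be a unit vector. Choose $\theta=O(\varepsilon)$ so that $u'=u+\theta e$ is horizontal at $x'$. Put $y_\pm=\exp_x(\pm su)$ and $z_\pm=\exp_{x'}(\pm su')$. Then
$$z_\pm-y_\pm=\pm s\theta e+O(\varepsilon s|\theta|+\delta),\qquad h_{y_-}(y_+)=h_{z_+}(z_-)=0 .$$
If $s|\theta|$ were much larger than $\delta$, both $h_{y_-}(z_+)$ and $h_{z_+}(y_-)$ would have the sign of $\theta$, which is impossible. So $\langle\nu(x'),u\rangle=O(\delta)$ for every such $u$, and $\nu$ is Lipschitz.

At a point of differentiability, $\langle\nabla_u\nu,u\rangle=0$ for $u\perp\nu$ and for $u=\nu$. Thus $\operatorname{div}\nu=0$. ∎

The orbits of $\psi^t$ have uniformly bounded curvature. Suppose two orbits $\ell$ and $\ell'$ pass within a sufficiently small distance $\delta$ of each other. Let $\ell'(h(t))$ be the locally nearest point to $\ell(t)$. The geodesic between these points is perpendicular to $\ell'$, hence horizontal, hence perpendicular to $\ell$. By the first variation formula, its length does not depend on $t$.

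Therefore $h$ continues to an increasing $(1+O(\delta))$-bi-Lipschitz bijection $\mathbb R\to\mathbb R$, which we call *holonomy*. Near the graph of $h$, the distance $|\ell(t)\,\ell'(t')|$ is minimal exactly on the graph.

**Slices.** For smooth foliations, the next statement is contained in the work of Robert Blumenthal and James Hebda [1].

**2.4. Lemma.** *Consider a slicing of $X$ with a uniformly continuous tangent distribution, and let $L$ be a leaf. Then $X$ is homeomorphic to $L\times\mathbb R^m$, with leaves $L\times\{t\}$ and with the fibers $\{x\}\times\mathbb R^m$ normal to them. The projection $\pi\colon X\to L$ is 1-Lipschitz and is an isometry on each leaf.*

*Proof.* In codimension one, let $\nu$ be a unit normal. The map $L\times\mathbb R\to X$ given by $(x,t)\mapsto\psi^t(x)$ is a local homeomorphism. Holonomy moves points within their leaves, so it matches bijectively the intersections of nearby orbits with $L$. Hence the map is a covering, and therefore a homeomorphism.

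Thus every orbit meets every leaf exactly once, and we can label the leaves by the points of one orbit. The claims about $\pi$ hold because nearby orbits are equidistant, with the distance realized inside the leaves.

In the second case, the Killing fields generate an action of $\mathbb R^m$ that preserves the slicing. The dual 1-forms, taken to vanish on the leaves, are closed. Their primitives give an equivariant submersion $t\colon X\to\mathbb R^m$. So $X=L\times\mathbb R^m$ with a metric of the form $g_L+\sum g_{ij}(x)\,dt_i\,dt_j$. ∎

## 3. Nets from weighted nets

**3.1. Key lemma.** *Let $\Gamma\supset\mathbb Z^n$ be a finitely generated group of translations of $X$, and let $D\subset X$ be a countable dense $\Gamma$-invariant set. Suppose $X$ has no $\Gamma$-invariant slicing. Then every edge of $D$ belongs to a weighted net made of edges of $D$.*

**Proof of 1.2(a) modulo the key lemma.** Note that $X$ is not flat; otherwise parallel hyperplanes would slice it. Fix an edge. We will construct a weighted net that has an edge close to it and persists under small changes of the weights.

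Call a finite graph of edges *rigid* if its edges span all balanced forces on its vertices. Equivalently, every field on its vertices that vanishes on its edges is the restriction of a Killing field.

*A rigid graph.* The dimension of the space of Killing fields on a ball does not increase with the radius. So there is an open ball $B$ on which every Killing field extends to $X$. We may assume that $B$ contains the fixed edge and a compact fundamental domain. Let $B'$ be its $r/2$-neighborhood.

Choose a finite set $P\subset B'$ that contains the ends of the fixed edge. Take it so dense that it surrounds $\bar B$, its edges form a connected graph, and the edges from any point of $B'$ to $P$ have directions spanning the tangent space.

For a finite set $P'$ with $P\subset P'\subset B'$, a field on $P'$ that vanishes on all edges is determined by its values on $P$. Enlarge $P$ so that the space of such fields has the least dimension. Then each of them extends uniquely to every $P'$, hence to $B'$, hence to a Killing field on $X$. So the graph $G_0$ of all edges of $P$ is rigid. It stays rigid when its vertices move slightly.

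*A rigid weighted net.* Consider sequences $(q_i)\in X^{\mathbb N}$ whose first terms are close to the points of $P$. For a residual set of them, the orbits $\mathbb Z^nq_i$ are distinct and their union $D$ is dense. Applying the key lemma to each edge of the perturbed $G_0$ and adding the results, we get a weighted net on $D$ that contains $G_0$.

This net is modeled on a finite connected graph $G$ with vertices $(\tau,i)\in\mathbb Z^n\times\mathbb N$, placed at $\tau q_i$. For some integer $j$, its weights lie in $[\frac1j,j]$ and its lengths lie in $[\frac1j,r-\frac1j]$. For fixed $G$ and $j$, the existence of such a net is a closed condition on $(q_i)$.

By the Baire theorem, there are a graph $G\supset G_0$ and small balls $U_i$ such that $G$ carries a positive stress for *every* choice of $q_i\in U_i$. We may assume that the balls $\tau U_i$ at the vertices of $G$ are disjoint. By the choice of $r$, adjacent vertices have different indices $i$.

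Choose a sufficiently dense finite subset in each $U_i$. Replace each vertex $(\tau,i)$ by the $\tau$-image of this subset, and each edge of $G$ by a complete bipartite graph. Denote the resulting graph by $\hat G$. Adding the stresses for all choices of the $q_i$ in these subsets gives a positive stress on $\hat G$.

The graph $\hat G$ is rigid. Indeed, take a field that vanishes on its edges. After subtracting a Killing field, it is zero on one copy of $G_0$. It is also zero at any vertex joined to its zeros by edges whose directions span the tangent space. This applies first to all vertices over $G_0$, and then to all others since $G$ is connected.

*Adding vertices.* Let $H_e$ be the Riemannian Hessian of the distance function at the ends of an edge $e$. For a stress $w$ on a finite set $Q$, the form $H_w=\sum w_eH_e$ is the Hessian of the weighted length. It is a quadratic form on vector fields on $Q$, and its kernel contains the Killing fields. We want a positive stress with no other null vectors.

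Let $Q_0$ be the vertex set of $\hat G$, and let $O$ be the open set of points surrounded by $Q_0$. It contains $B$ and meets each of the balls $\tau U_i$. By a partition of unity, we can assign weights $c_q(z)\ge0$ to the edges $[zq]$, $q\in Q_0$, smoothly in $z\in O$, so that the directions at $z$ with positive weight span the tangent space and have zero weighted sum. Then $\sum_q c_q(z)[zq]$ is a balanced force on $Q_0$. By rigidity, the edges of $\hat G$ complete it to a stress $w_z$.

The form $\sum_q c_q(z)H_{[zq]}$ is positive definite as a function of the vector at $z$ alone. Given a field $W$ on $Q_0$, let $\tilde W(z)$ be the vector at $z$ that minimizes this form. The field $\tilde W$ is smooth on $O$ and linear in $W$. If $W$ is a Killing field, then $\tilde W=W$.

Let $Q$ be any finite set with $Q_0\subset Q\subset Q_0\cup O$. It has a stress that is positive on all its edges. Indeed, add small multiples of $w_z$, $z\in Q\setminus Q_0$, to the positive stress on $\hat G$. The resulting graph is rigid, so the remaining edges can be added with small positive weights.

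Among all these sets $Q$ and all stresses $w$ on them, of any signs, choose a pair for which $\ker H_w$ has the least dimension. For a fixed $Q$, the minimum is attained on an open dense set of stresses. So we may assume that $w$ is positive.

*The kernel.* Let $W\in\ker H_w$, and extend it by $\tilde W$ to $O\setminus Q$. We claim that
$$H_{w'}(W)=0\quad\text{for every stress }w'\text{ on }Q\cup O.\tag{4}$$

Suppose $w'$ lives on $Q\cup F$, where $F\subset O\setminus Q$ is finite. Put $w_\varepsilon=w+\varepsilon\sum_{z\in F}w_z$. The null vectors of $H_{w_\varepsilon}$ are the extensions, by the same rule, of the null vectors of $H_w+\varepsilon H'$, for a fixed form $H'$ on fields on $Q$. By minimality, for small $\varepsilon>0$ these kernels have the same dimension as $\ker H_w$, and they converge to it as $\varepsilon\to0$.

If a form has the least nullity in a linear space of quadratic forms, then all forms of that space vanish on its kernel; otherwise a small perturbation would raise its rank. Thus $H_{w'}$ vanishes on $\ker H_{w_\varepsilon}$, and (4) follows.

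If $y$ lies on a short geodesic between $x$ and $z$, then $[xy]+[yz]-[xz]=0$. By (4) and the index lemma,

$(*)$ the normal components of $W$ at any three points of $Q\cup O$ on a geodesic shorter than $r$ are values of one Jacobi field.

By (4) again, $e\mapsto H_e(W)$ extends to a linear functional on forces. So there is a field $A$ with $H_e(W)=e(A)$ for all edges of $Q\cup O$. These equations show that $A$ is smooth on $O\setminus Q$. Shrink $e$ to a point in a unit direction $v$. The second variation formula gives
$$|\nabla_vW|^2-\langle\nabla_vW,v\rangle^2-\langle R(W,v)v,W\rangle=\langle\nabla_vA,v\rangle .$$
Hence the polynomial $\langle\nabla_vW,v\rangle^2$ is divisible by the irreducible real polynomial $|v|^2$. It follows that $\langle\nabla_vW,v\rangle=c|v|^2$ for a function $c$; that is, $W$ is conformal. For a conformal field,
$$\nabla^2_{v,v}W+R(W,v)v=2\,dc(v)\,v-|v|^2\,\nabla c .$$
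By $(*)$, this vector is parallel to $v$ for every $v$, so $\nabla c=0$.

Thus $\tilde W$ is an infinitesimal homothety on $B$, and $\tilde W|R|^2=-4c|R|^2$. Evaluating at a maximum point of $|R|^2$, we get $c=0$. After subtracting a Killing field, we may assume that $W=0$ on $B\setminus Q$.

By $(*)$, if $W$ vanishes on an open subset of $O$, then it vanishes at all points of $Q\cup O$ at distance less than $r$ from that subset. Passing from $B$ to the balls at the vertices of $G_0$, and then along $G$, we get $W=0$ on $Q_0$. Hence $\tilde W=0$ on $O$, and one more use of $(*)$ gives $W=0$ on $Q$. So $\ker H_w$ consists of Killing fields.

*Integer weights.* The weighted length is an isometry-invariant function of the positions of the vertices. We have shown that $Q$ is a nondegenerate critical point of its restriction to a transversal to the orbit of the isometry group. By the implicit function theorem, this critical point persists for all nearby weights. By invariance, it remains critical without the restriction. Choose nearby rational weights and clear the denominators. ∎

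**Proof of 1.1.** Suppose there is an invariant geodesic flag. By 2.4 and downward induction, all its leaves are simply connected; they also have bounded geometry. So the proof of 1.2(b) applies at each step. It confines any net to a leaf of $\mathcal F_1$, which is a copy of $\mathbb R$ and has no nets.

For the converse, we show by induction that a periodic manifold $X$ without nets has a geodesic flag invariant under all translations. Dimension one is trivial.

If $n\ge2$, then 1.2(a) gives a $\mathbb Z^n$-invariant slicing. By 1.2(b), an edge transverse to it lies in no weighted net. Apply the key lemma to a finitely generated dense subgroup $\Gamma\subset T$ containing $\mathbb Z^n$. We get a $\Gamma$-invariant slicing, which is $T$-invariant by continuity.

Let $\pi\colon X\to L$ be as in 2.4. The leaf $L$ is contractible and has no nets. The maps $\pi\circ\tau$, $\tau\in T$, form a cocompact abelian group of isometries of $L$. So $L$ is periodic, and these maps are translations. Take the flag on $L$ given by induction and carry it to every leaf by $\pi$.

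Since $\pi$ is 1-Lipschitz, minimizing geodesics of a leaf are minimizing in $X$. This gives the last claim of the theorem. ∎

## 4. Ordering forces

Let $\Gamma$ and $D$ be as in the key lemma; all forces are now on $D$.

An *order* is a $\Gamma$-invariant convex cone $C$ of forces that contains all edges, contains $f$ or $-f$ for every force $f$, and is not the whole space. We write $f\ge0$ if $f\in C$, and $f>0$ if $-f\notin C$. For $b>0$, put
$$f/b=\sup\{t\in\mathbb R: f\ge tb\}\in[-\infty,\infty].$$
This ratio is linear in $f$ where it is finite. For positive forces, $(f/b)(b/b')=f/b'$, unless the product is $0\cdot\infty$.

**4.1. Observation.** *If an edge $e$ belongs to no weighted net made of edges of $D$, then there is an order with $e>0$.*

*Proof.* The cone generated by the edges does not contain $-e$. By Zorn's lemma, it lies in a maximal $\Gamma$-invariant convex cone $C$ that does not contain $-e$.

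Suppose $\pm f\notin C$. By maximality,
$$-e\in C+pf\quad\text{and}\quad -e\in C-qf$$
for nonzero elements $p,q$ of the group ring $\mathbb R[\Gamma]$ with nonnegative coefficients. Since $pq=qp$, we get $-(p+q)e\in C$. All translates of $e$ lie in $C$, so $-\tau e\in C$ for some $\tau\in\Gamma$. Hence $-e\in C$, a contradiction. ∎

**4.2. Lemma.** *For every order there is a $\Gamma$-invariant upright field $\nu$ such that a vector $v$ at a point of $D$ is positive whenever $\langle v,\nu\rangle>0$.*

*Proof.* Let $\Omega$ be the nonempty set of points of $D$ that carry a positive vector. At each $x\in\Omega$, the nonnegative vectors form a half-space, up to its boundary. Let $\nu(x)$ be its inner unit normal.

Let $N$ be the closure of these normals in the unit tangent bundle. Let $S^+$ be the set of unit vectors that make an acute angle with some vector of $N$ at the same point, and let $S^-=-S^+$. The union $S^+\cup S^-$ contains almost all unit vectors over $\bar\Omega$.

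*Recurrence.* Edges are nonnegative. So if a short geodesic between points of $D$ starts with a positive vector, it also ends with one. Passing to limits, we see that for $0<t<r$ the geodesic flow $\varphi^t$ sends $S^+$ to vectors over $\bar\Omega$ that are not in $S^-$. In particular, $\bar\Omega$ has interior points, and $\varphi^tS^+\subset S^+$ up to a null set.

The Liouville measure over $X/\mathbb Z^n$ is finite and invariant. Hence $S^+$ and $S^-$ are flow-invariant up to null sets, and their intersection is null. The indicator of $\bar\Omega$ is then flow-invariant almost everywhere, so $\bar\Omega=X$.

It follows that $N$ has exactly one vector over almost every point. Call such points *regular*, and denote this vector by $\nu$ as well. At a regular point, any unit vector $v$ with $\pm\langle v,\nu\rangle>0$ is an interior point of $S^\pm$. Therefore the sign of $\langle\nu,\gamma'\rangle$ is the same at all regular points of any geodesic $\gamma$.

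*Continuity.* Suppose the values of $\nu$ at regular points have two distinct limits $\nu_1,\nu_2$ at a point $p$. Let $y\ne p$ be a regular point outside the cut locus of $p$, and let $v$ be the direction from $p$ to $y$. Joining $y$ to regular points near $p$, we find that
$$\langle\nu_1,v\rangle\langle\nu_2,v\rangle<0\quad\Longrightarrow\quad \nu(y)\perp\nabla\operatorname{dist}_p .\tag{5}$$

Choose such a direction $v$ and a small $t>0$ for which both points $y_\pm=\exp_p(\pm tv)$ are regular. Consider the geodesic $\gamma$ from $y_-$ to a regular point $y=\exp_{y_+}\xi$. By (5), at $y$ we may subtract $\nabla\operatorname{dist}_p$ from $\gamma'$ without changing $\langle\nu,\gamma'\rangle$. So the values of $\langle\nu,\gamma'\rangle$ at the two ends are
$$\langle\nu(y_-),J_-\xi\rangle+o(\xi)\quad\text{and}\quad\langle\nu(y_+),J_+\xi\rangle+o(\xi).$$
Here $J_\pm$ are linear maps. As $t\to0$, both $2tJ_-$ and $-2tJ_+$ approach their Euclidean value, the projection onto $v^\perp$.

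Both $\nu(y_\pm)$ are perpendicular to the geodesic through $p$, so the two linear forms in $\xi$ are nonzero. The signs at the two ends agree, so these forms are positively proportional. Thus $\nu(y_-)+\nu(y_+)\to0$, and we can choose the two limits with $\nu_2=-\nu_1$.

Now (5) says that $\nu\perp\nabla\operatorname{dist}_p$ almost everywhere on $X$. The same holds for all translates of $p$. Take a smooth compactly supported function $\chi\ge0$ that is positive on a long interval $[0,s]$, and put
$$F(x)=\frac{\sum_{\tau\in\mathbb Z^n}\chi(|x\,\tau p|)\,\tau}{\sum_{\tau\in\mathbb Z^n}\chi(|x\,\tau p|)} .$$
The map $F\colon X\to\mathbb R^n$ is Lipschitz, and $F-a$ is bounded. By 2.1, $F$ is onto. But $dF(\nu)=0$ almost everywhere, so its image is null, a contradiction.

Hence $\nu$ extends from the regular points to a continuous periodic field $\bar\nu$. The set $\{\langle v,\bar\nu\rangle>0\}$ is flow-invariant up to a null set and is the interior of its closure. So it is flow-invariant, and $\bar\nu$ is upright.

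Finally, take a short ascending geodesic that ends at $x\in D$. Move its starting point to a nearby regular point, and then to a much closer point of $\Omega$. The new geodesic starts with a positive vector, so it ends with one. Therefore $x\in\Omega$ and $\nu(x)=\bar\nu(x)$. ∎

Call an order *bounded* if there is a force $f_0>0$ such that for each force $f$ the ratios $\tau f/f_0$, $\tau\in\Gamma$, are bounded.

**4.3. Lemma.** *If an order is not bounded, then its upright field is normal to a slicing of codimension one.*

*Proof.* Fix a small $\delta>0$. The horizontal geodesics of length $\delta$ from a point $x$ sweep out a smooth disc $\Delta_x$. Suppose that for all $x$ and all $y,z\in\Delta_x$ the geodesic from $y$ to $z$ is horizontal. Then $\Delta_x$ agrees with $\Delta_y$ near $y$, and these discs form the required slicing.

So assume that this fails for some $x,y,z$; we will show that the order is bounded. Let $\ell(t)=\psi^t(x)$. Composing the holonomies between the orbits of $x$, $y$, and $z$ gives an increasing bijection $h$ of the parameter line of $\ell$, with $h(0)\ne0$. Inverting $h$ if necessary, we may assume $h(0)>0$. The points $\ell(t)$ and $\ell(h(t))$ stay $O(\delta)$-close, and $\ell$ has bounded curvature. By continuity, $h(t)-t$ stays bounded.

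*Comparing points.* For $p,q\in D$, put $\rho(p,q)=\nu(q)/\nu(p)\in[0,\infty]$. To extend $\rho$ to $X\times X$, choose $\Gamma$-equivariant retractions $p\mapsto p_j$ of $X$ onto $D$, not necessarily continuous, with $|p\,p_j|<\frac1j$. Take a limit point of the functions $\rho(p_j,q_j)$ in the compact space $[0,\infty]^{X\times X}$.

The resulting function is $\Gamma$-invariant. It satisfies $\rho(q,p)=1/\rho(p,q)$ and $\rho(p,q)\rho(q,q')=\rho(p,q')$ whenever the product is defined. Suppose a short ascending unit-speed geodesic $\gamma$ runs from $p$ to $q$. Nonnegativity of edges and 4.2 give
$$\rho(p,q)\ge\frac{\langle\nu,\gamma'\rangle_p}{\langle\nu,\gamma'\rangle_q}\ge\langle\nu,\gamma'\rangle_p>0.\tag{6}$$
Since $\nu$ is Lipschitz, $\rho(p,\psi^tp)\ge1-O(t^2)$ for small $t>0$. By subdivision, $\rho(p,\psi^tp)\ge1$ for all $t\ge0$. So the function $m(p)=\rho(x,p)$ does not decrease along orbits.

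*Clocks.* Consider an open arc of an orbit and its holonomy image. Each point of the image can be reached from the arc by a short ascending geodesic, and also by a short descending one. By (6), each of the properties $m>0$ and $m<\infty$ passes from the arc to its image.

If both properties hold, call $\int dt/m$ the *clock* on the arc. Holonomy preserves clocks up to an additive constant. Indeed, let two points move along the two arcs with velocity $m\nu$. By (6), the distance between them does not decrease. Start with a pair matched by holonomy and move backward. The distance cannot increase and is already minimal, so the pair stays matched.

We have $m\le1$ on $\ell(-\infty,0)$. Applying $h$ repeatedly, we see that $1\le m<\infty$ on $\ell(0,\beta)$, where $\beta=\lim h^j(0)$. On this arc, $h$ shifts the clock by a constant $s>0$. Since $m$ does not decrease,
$$s\le s\cdot m(\ell(t))\le h(t)-t\qquad(0<t<\beta).$$
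Thus $\beta=\infty$, and $m$ has a finite positive limit along the forward half of $\ell$.

Holonomy is bi-Lipschitz and preserves clocks, so this property passes to nearby orbits. Since $X$ is connected, it holds for all orbits. In particular,
$$\rho(\psi^tp,\psi^{t+s}p)\to1\quad\text{as }t\to\infty\tag{7}$$
for all $p\in X$ and $s>0$.

*A Killing field.* Fix $p\in X$, $s>0$, and a small $\varepsilon>0$. By 2.3, the recurrent points of $\psi^t$ are dense in $X/\mathbb Z^n$. By (7), there are points $q$ arbitrarily close to $\psi^{-\varepsilon}p$ with $\rho(q,\psi^{s+2\varepsilon}q)$ arbitrarily close to $1$. By (6), both $\rho(q,p)$ and $\rho(\psi^sp,\psi^{s+2\varepsilon}q)$ are at least $1-O(\varepsilon)$. Hence $\rho(p,\psi^sp)=1$.

So $m$ is positive, finite, and constant along orbits. It is continuous, since the ratio of its values on nearby orbits is the derivative of holonomy. The field $Y=m\nu$ is monotone by (6), and it has zero divergence. By 2.2, it is a Killing field.

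For $\tau\in\Gamma$, the invariance of $\rho$ shows that $\tau_*Y$ is a constant multiple of $Y$. By (2), the constant is $1$. Therefore all ratios $\nu(\tau q)/\nu(p)$, for $p,q\in D$, are finite and independent of $\tau$. The order is bounded, with $f_0=\nu(p)$. ∎

## 5. Proof of the key lemma

Suppose an edge $e$ of $D$ belongs to no weighted net made of edges of $D$. We need to find a $\Gamma$-invariant slicing, so we may assume that $X$ is not flat. Choose an order with $e>0$.

Take a compact set that contains a $\mathbb Z^n$-translate of every edge, and surround it by a finite set $Q\subset D$. The balanced forces on $Q$ form a finite-dimensional space. So there is a balanced force $b\ge0$ such that each of them lies between $\pm cb$ for some $c>0$.

Applying (3) to $f$ and $-f$, we get the same bound for every balanced force $f$ on the compact set. In particular, $b>0$. Since edges span the balanced forces, every balanced force is bounded by a finite sum of translates of $b$.

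*Growing case.* Suppose $\tau b/b\ne1$ for some generator $\tau$ of $\Gamma$. Among the generators and their inverses, choose $\tau$ with the largest $\tau b$. Then $\tau b\ge\lambda b$ for some real $\lambda>1$. Since $\Gamma$ is abelian, $\sigma b\le\tau^kb$ for every word $\sigma$ of length $k$. Hence every balanced force lies between $\pm\tau^kb$ for some $k$.

Let us change the order so that this holds for all forces. Given a force $f$, put
$$f_j=\sum_{i=0}^{j-1}(i+1)\,\tau^{-i}(1-\tau^{-1})^2f=f-(j+1)\,\tau^{-j}f+j\,\tau^{-j-1}f .$$
By (2), the force $(1-\tau^{-1})^2f$ is balanced.

Call a sequence of forces *negligible* if, for each $k$, its terms eventually lie between $\pm\tau^{-k}b$. For any balanced $f'$ and any $k$, the ratio $\tau^{-i}f'/\tau^{-k}b$ is $O(\lambda^{-i})$ as $i\to\infty$. Therefore $f_{j'}-f_j$ is negligible as $j,j'\to\infty$. If $f$ is balanced, then $f_j-f$ is negligible as well.

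Write $f\succeq0$ if, for each $k$, we have $f_j\ge-\tau^{-k}b$ for all large $j$. These forces form a $\Gamma$-invariant convex cone. If $f$ is not in this cone, then $f_j<-\tau^{-k}b$ for some $k$ and infinitely many $j$. In that case $f_j\le0$ for all large $j$, so $-f\succeq0$. Nonnegative balanced forces remain nonnegative, and $b\succ0$. Thus $\succeq$ is an order.

In the new order, every force is at most $\tau^kb$ for some $k$, while $\tau^{k+j}b\succeq\lambda^j\tau^kb$. So this order is not bounded, and 4.3 gives a $\Gamma$-invariant slicing.

*Invariant case.* Now suppose $\tau b/b=1$ for all generators. Then $f\mapsto f/b$ is a finite, nonzero, $\Gamma$-invariant linear functional on balanced forces. Extend it linearly to all forces. We get a monotone field $Y$ on $D$ that is not Killing, while $K_\tau=Y-\tau_*Y$ is a Killing field for each $\tau\in\mathbb Z^n$.

We have $(1-\sigma_*)K_\tau=(1-\tau_*)K_\sigma$. By (1), the expression $\langle A_{K_\tau}\sigma,\mu\rangle$ is symmetric in $\tau,\sigma$ and skew-symmetric in $\sigma,\mu$, so it vanishes. Hence $K_\tau\in V$, and $K_\tau$ is additive in $\tau$. Write $K_\tau=M\tau$ for a linear map $M\colon\mathbb R^n\to V$. Then
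$$Y=M\circ a+Z,$$
where $Z$ is bounded and $\mathbb Z^n$-invariant.

Extend $Z$ to a periodic Borel field on $X$ by choosing a limit value at each point outside $D$. The field $Y$ remains monotone. By 2.2, the symmetric part $S$ of $\nabla Y$ is nonnegative and nonzero. These properties survive averaging $Z$ over the compact group $T/\mathbb Z^n$. So we may assume that $Z$ is $T$-invariant. Then $[k,Y]=Mk$ for $k\in V$, and $Y$ projects to a field $\bar Y$ on the closed Riemannian manifold $X/T$.

The restriction of $S$ to the distribution $V^\perp$ is the symmetric part of $\nabla\bar Y$. It is nonnegative, and its trace integrates to zero over $X/T$. Thus $\bar Y$ is almost everywhere equal to a smooth Killing field. Since $S\ge0$, we also get $S(V^\perp,\cdot)=0$.

Let $\theta$ be the $V$-valued 1-form given by orthogonal projection onto the directions of $V$. The identities $S(V^\perp,V)=0$ and $[k,Y]=Mk$ say that $\mathcal L_Y\theta=M\theta$. The curvature $\omega=d\theta$ descends to $X/T$, and so
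$$\mathcal L_{\bar Y}\,\omega=M\omega .$$

Split $V=V_0\oplus V_+$, where $V_+$ is the spectral subspace of $M|_V$ for the eigenvalues with positive real part, and $V_0$ corresponds to the others. An isometric flow on a closed manifold cannot expand a form exponentially. Hence the $V_+$-component of $\omega$ vanishes; that is, the $V_+$-component $\theta_+$ of $\theta$ is closed.

For $k,k'\in V$, we have
$$2S(k,k')=\bar Y\langle k,k'\rangle+\langle Mk,k'\rangle+\langle k,Mk'\rangle.\tag{8}$$
So the trace of $S$ on $V_0$ equals $\frac12\bar Y(\log\det E)+\operatorname{tr}M|_{V_0}$, where $E$ is the Gram matrix of a basis of $V_0$. Its integral over $X/T$ is nonpositive. Therefore $S(V_0,\cdot)=0$. Since $S\ne0$, we conclude that $V_+\ne0$.

By (8), if $k\in V_0$, then $\langle e^{tM}k,e^{tM}k'\rangle$ is constant along each orbit of $\bar Y$. In particular, $e^{tM}k$ has constant length there. Taking $k'\in V_+$ and letting $t\to-\infty$, we get $V_0\perp V_+$ at every point.

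Thus $V_+^\perp=\ker\theta_+$ is integrable. Its leaves are totally geodesic, because $\langle k,\gamma'\rangle$ is constant along any geodesic $\gamma$ for a Killing field $k$. They have positive dimension since $X$ is not flat. This is a $T$-invariant slicing. ∎

## 6. Closed geodesics

Suppose a periodic plane contains a net. By the balancing condition, the unbounded component of its complement has no angles greater than $\pi$. As in [15, §3], a shortest loop around the net is then a simple closed geodesic. Hence, by 1.1, a periodic plane without simple closed geodesics has a periodic foliation by minimizing lines. This is the hard part of Petrunin's theorem.

In dimension two, KAM theory gives geodesic foliations for all metrics smoothly close to a flat one. Higher dimensions behave differently.

**6.1. Corollary.** *If a Riemannian torus of dimension at least two has no nonzero Killing field and no totally geodesic foliation of codimension one, then its contractible nets are dense in the unit tangent bundle. For $n\ge3$, this holds for a generic metric. It also holds for $e^{2u}|dx|^2$, $n\ge3$, unless $u$ is constant along some fixed direction.*

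*Proof.* By (1), a nonzero Killing field on the universal cover gives one on the torus. So the first claim follows from 1.2(a). For $n\ge3$, a generic metric has no Killing fields [4] and no totally geodesic hypersurfaces [7, 13].

For a conformally flat metric, a Killing field on the torus is a periodic conformal field on $\mathbb R^n$, hence constant. The lifted leaves of a totally geodesic foliation of codimension one are complete, contractible, and umbilic in $\mathbb R^n$. So they are parallel hyperplanes, and the normal derivative of $u$ vanishes. In both cases $u$ is constant along a fixed direction. ∎

In 1.1 and 6.1, nets cannot be replaced by closed geodesics. Consider the Liouville metric
$$\bigl(f_1(x_1)+f_2(x_2)+f_3(x_3)\bigr)\,|dx|^2,$$
where the functions $f_i$ are positive, periodic, and nonconstant. By the corollary, its contractible nets are dense. After a change of time, each geodesic satisfies $\dot x_i^2=f_i(x_i)+c_i$ with $c_1+c_2+c_3=0$ (see, for example, [5]). Some $c_i$ is nonnegative, so one coordinate is strictly monotone. Thus there are no contractible closed geodesics.

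Our argument does not decide whether, for $n\ge3$, the absence of contractible closed geodesics alone forces a geodesic foliation.
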